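# Tandem duplication is hard from a fixed binary or ternary source

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tandem duplication replaces a word $AXB$ by $AXXB$. Computing the least number of duplications that turn one word into another was known to be NP-hard over four or more letters. We prove that it is NP-hard over two letters, even for the fixed source $01$, and even to approximate within a factor $N^{1-\varepsilon}$, where $N$ is the length of the target. We also prove that the set of words obtainable from $012$ is NP-complete and is not context-free. All these alphabet sizes are optimal.

## 1. Introduction

Write $AXB\Rightarrow AXXB$ for a duplication of a nonempty factor $X$. Let $d(S,T)$ be the least number of duplications that turn $S$ into $T$, or $\infty$ if no such sequence exists. Let $D(S)=\{T:S\Rightarrow^*T\}$. The *distance problem* asks whether $d(S,T)\le k$. The *existence problem* asks whether $T\in D(S)$.

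### Previous results

Leupold, Mitrana and Sempere [8] asked for the complexity of the distance problem. Lafond, Zhu and Zou [6] proved it NP-hard over unbounded alphabets. Cicalese and Pilati [4] proved it NP-hard over five letters. The journal version [7] of [6] lowers this to four letters, which is the best bound we know of. In all these results the source is part of the input. Alon, Bruck, Farnoud and Jain [1] gave extremal bounds for the distance from fixed binary sources such as $01$.

The complexity of the existence problem is left open in [4, 6], even for unbounded alphabets. The language $D(w)$ is regular if $w$ has at most two distinct letters [2], and is not regular otherwise [5, 11]. To our knowledge, its context-freeness has remained open in the latter case.

### New results

**Theorem 1.** Fix a word $w$ with at least two distinct letters, and fix $0<\varepsilon<1/2$. Given a word $T$ that is promised to lie in $D(w)$, it is NP-hard to distinguish
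$$d(w,T)\le |T|^{\varepsilon}\qquad\text{from}\qquad d(w,T)\ge |T|^{1-\varepsilon}.$$

**Theorem 2.** If $w$ has at least three distinct letters, then $D(w)$ is NP-complete.

**Theorem 3.** If $w$ has at least three distinct letters, then $D(w)$ is not context-free.

A finite distance is at most $|T|$. Hence both problems are in NP, and the exponent in Theorem 1 is optimal. Over one letter, $d(a^m,a^n)=\lceil\log_2(n/m)\rceil$ for $n\ge m\ge1$. We therefore obtain a classification for every fixed source $w$.

| Distinct letters in $w$ | Distance problem | The language $D(w)$ |
|---|---|---|
| 1 | polynomial time | regular |
| 2 | **NP-complete** | regular [2] |
| 3 or more | **NP-complete** | **NP-complete, not context-free** |

Section 3 proves that the existence problem is NP-hard when the source is part of the input. Section 4 passes to a fixed source over eleven letters, in such a way that no-instances survive many insertions and deletions. Section 5 uses this robustness to transfer the hardness to any source $w$. Section 6 proves Theorem 3.

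Besides the NP-hardness of Vertex Cover and standard facts about context-free languages, we use two published results. A word is *square-free* if it has no nonempty factor $XX$.

* **Thue [10].** There is an infinite square-free word $t_1t_2\cdots$ over $\{0,1,2\}$ whose prefixes are computable in polynomial time. One example is the fixed point of $0\mapsto012,\ 1\mapsto02,\ 2\mapsto1$.
* **Brandenburg [3].** There is a morphism from six letters to three letters that maps square-free words to square-free words, and whose letter images all have the same positive length.

## 2. Preliminaries

The reverse of a duplication is a *contraction*, written $AXXB\to AXB$. The cut between the two copies of $X$ is the *seam*, and $|X|$ is the *period* of the square. We call $S$ an *ancestor* of $T$ if $S\Rightarrow^*T$, allowing $S=T$. We write $|U|_a$ for the number of occurrences of the letter $a$ in $U$. Two facts are used throughout.

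**(P1)** A duplication preserves the first letter, the last letter and the set of letters. The old word is a subsequence of the new one. No factor of length two disappears. Every new factor crosses the seam, because $AX$ and $XB$ are factors of the old word.

**(P2)** A morphism $\varphi$, possibly erasing, maps a duplication to a duplication or an equality. Hence $d(\varphi(S),\varphi(T))\le d(S,T)$.

The next lemma is essentially due to Wang [11].

**Lemma 1.** If every letter of $v$ occurs in $u$, one can compute in polynomial time a word $G$ with $|G|\le|vu|^2$ and $u\Rightarrow^*Gvu$.

*Proof.* Build $v$ from right to left. Suppose we have reached $Gv'u$ and the next letter is $a$. Write $v'u=PaQ$. Duplicating $Pa$ gives $(GP)\,av'u$. ∎

### Counting edits

An *edit* inserts or deletes one letter. Let $\mu(x)$ be the least number of edits in a sequence of contractions and edits that turns $x$ into the empty word. Contractions are free.

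Clearly $\mu(x)\le|x|$, and $\mu(x)\ge1$ if $x$ is nonempty. An edit changes $\mu$ by at most one. If $x\to x'$, then $\mu(x)\le\mu(x')$.

**Lemma 2.**

(a) Partition the alphabet into classes, and let $\pi_j$ erase all letters outside class $j$. Then $\mu(x)\ge\sum_j\mu(\pi_j(x))$.

(b) Let $\overline x$ be obtained by replacing each maximal run of equal letters in $x$ by one letter. Then $\mu(\overline x)\le2\mu(x)$.

*Proof.* (a) Project an optimal sequence to each class, using (P2). Each edit affects exactly one projection.

(b) Apply the bar to an optimal sequence. An edit becomes at most two edits. For a contraction, there are words $A',B'$ with $\overline{AXXB}=A'\,\overline{XX}\,B'$ and $\overline{AXB}=A'\,\overline X\,B'$. If the first and last letters of $X$ differ, then $\overline{XX}=\overline X\;\overline X$. Otherwise $\overline X=aY$ and $\overline{XX}=aYY$ for a letter $a$ and a word $Y$. So a contraction becomes a contraction or an equality. ∎

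### Codes

By a *code* of length $\ell$ we mean a morphism $h$ with two properties:

* its letter images, the *codewords*, are distinct and have length $\ell$;
* every occurrence of a codeword in a word $h(x)$ is *aligned*, meaning that it is the image of one of the positions of $x$.

For an arbitrary word $Y$, list all occurrences of codewords in $Y$ from left to right, including overlapping ones. Let $\delta(Y)$ be the corresponding word of letters. Then $\delta(h(x))=x$. At most $|L|+|R|$ occurrences in $LUR$ start in $L$ or end in $R$, so
$$|\mu(\delta(LUR))-\mu(\delta(U))|\le|L|+|R|.\tag{1}$$

The following lemma refines the factor-counting bound of [1].

**Lemma 3.** If $Y\to Y'$, then $\mu(\delta(Y))\le\mu(\delta(Y'))+2\ell$.

*Proof.* Let $Y=AXXB$ and $Y'=AXB$. Write $\delta(AX)=\alpha\,\delta(X)$ and $\delta(XB)=\delta(X)\,\beta$. Then
$$\delta(Y)=\alpha\,\delta(X)\,\gamma\,\delta(X)\,\beta,\qquad \delta(Y')=\alpha\,\delta(X)\,\gamma'\,\beta.$$
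Here $\gamma$ lists the occurrences that cross the seam, and $\gamma'$ lists the occurrences in $Y'$ that start in $A$ and end in $B$. Both have length less than $\ell$. Delete $\gamma$, contract $\delta(X)\delta(X)$ if it is nonempty, and insert $\gamma'$. ∎

**Lemma 4.** For an alphabet of $n$ letters one can construct, in time polynomial in $n$, a code $h$ into $\{0,1,2\}^*$ with the following property: if $h(x)\to Y$, then $Y=h(x')$ for some contraction $x\to x'$.

In particular, $h$ preserves square-freeness, and $S\Rightarrow^*T$ if and only if $h(S)\Rightarrow^*h(T)$.

*Proof.* Consider this condition on a code $h$ of length $\ell$.

(∗) If $a,b,c$ are letters and $h(b)=yz$, where $z$ is a nonempty suffix of $h(a)$ and $y$ is a nonempty prefix of $h(c)$, then $b\in\{a,c\}$.

Under (∗), a contraction of $h(x)$ whose period is divisible by $\ell$ comes from a contraction of $x$. This is clear if the seam lies between codewords. Otherwise the square is $(z\,h(v)\,y)^2$ and lies in a factor $h(avbvc)$, with $a,b,c,y,z$ as in (∗). Contracting it replaces that factor by $h(avc)$. Since $b\in\{a,c\}$, we have $avbvc\to avc$.

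*From $n$ letters to five.* For $1\le i\le n$, put $c_i=t_i\cdots t_{i+n-1}$. These words are distinct, since $c_i=c_j$ with $i<j$ would give a square of period $j-i$ in Thue's word. Define
$$h_1(i)=3\,c_i\,4\,c_i.$$
The letter $3$ forces alignment, so $h_1$ is a code. In (∗), either $y$ contains the first copy of $c_b$ or $z$ contains the second, so (∗) holds. Every square in $h_1(x)$ contains $3$ or $4$, so its period is divisible by $2n+2$. Hence $h_1$ has the required contraction property. Also, $h_1(x)$ has no two equal adjacent letters.

*From five letters to three.* Let $h_2$ be Brandenburg's morphism restricted to five letters. Its letter images are distinct, because $h_2(ab)$ is square-free for $a\ne b$.

Suppose $h_2(c)$ occurs unaligned in $h_2(ab)$. Then $h_2(c)=yz$, where $y$ is a nonempty suffix of $h_2(a)$ and $z$ is a nonempty prefix of $h_2(b)$. The word $h_2(ac)$ contains $yy$ and $h_2(cb)$ contains $zz$, so $a=b=c$. Then $yz=zy$, so $h_2(c)$ is a proper power, a contradiction. Thus $h_2$ is a code. It satisfies (∗), because in that situation $h_2(abc)$ contains $zyzy$.

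Now let $x$ have no two equal adjacent letters. Its factors of length at most three are square-free, so any square in $h_2(x)$ meets at least four aligned codewords. It therefore contains two whole codewords, and one of them lies within one half. Its copy in the other half is aligned, so the period is divisible by the code length.

It follows that $h=h_2\circ h_1$ is a code with the required property. ∎

## 3. The existence problem is NP-hard

**Proposition 5.** Given $S,T\in\{0,1,2\}^*$ with $S$ square-free, it is NP-hard to decide whether $S\Rightarrow^*T$.

By Lemma 4, it suffices to prove this over an alphabet of polynomial size. We reduce from Vertex Cover. Let the graph have vertices $1,\dots,n$ and edges $E_1,\dots,E_m$, viewed as two-element sets. Let the bound be $k\le n$.

### Construction

The letters are $\#,s,f,p_0,\dots,p_n,e_1,\dots,e_{m+1}$ and three *fillers* $\mathtt a,\mathtt b,\mathtt c$. We use the standard example of a word with two square-free ancestors:
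$$\mathsf{on}=\mathtt{abc},\qquad \mathsf{off}=\mathtt{abcbabc},\qquad \mathsf{any}=\mathtt{abcbabcbc}.$$
Indeed, $\mathsf{off}\Rightarrow\mathsf{any}$ and $\mathsf{on}\Rightarrow\mathtt{abcbc}\Rightarrow\mathsf{any}$.

As in [6], a vertex set is encoded by the states of a row of gadgets. For a vertex set $C$, let
$$V_C=p_0\,\theta_1\,p_1\cdots\theta_n\,p_n,$$
where $\theta_v=\mathsf{on}$ for $v\in C$ and $\theta_v=\mathsf{off}$ otherwise. Define $\widehat V_C$ in the same way, with $\mathsf{any}$ in place of $\mathsf{off}$. Then
$$V_C\Rightarrow^*\widehat V_{C'}\quad\text{whenever } C'\subseteq C.\tag{2}$$
Put
$$Z_C=fV_C\,e_1\cdots e_{m+1},\qquad \widehat Z=f\widehat V_\emptyset\,e_1\cdots e_{m+1},\qquad F_j=f\,\widehat V_\emptyset\widehat V_{E_j}\widehat V_\emptyset\,e_1\cdots e_j.$$
The instance is
$$S=\#\,sZ_\emptyset\,\#,\qquad T=\#\,s\widehat Z^{\,k+2}\,\#\,F_1\,\#\cdots\#\,F_m\,\#\,\widehat Z^{\,2}\,\#.$$
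The word $S$ is square-free, because $\mathsf{off}$ is square-free and every letter other than $\#$ and the fillers occurs once.

### A vertex cover gives a derivation

Fix a vertex $v$. Let $A_C$ be the prefix of $V_C$ ending at $p_{v-1}$, and let $B_C$ be the suffix starting at $p_v$. Both $\mathsf{on}$ and $\mathsf{off}$ begin with $\mathtt{abc}$. So, for any word $y$, we can duplicate $B_C\,y\,A_{C'}\,\mathtt{abc}$ to obtain
$$V_C\,y\,V_{C'}\ \Rightarrow\ V_C\,y\,(A_{C'}\,\mathtt{abc}\,B_C)\,y\,V_{C'}.$$
Two special cases are
$$Z_CZ_\emptyset\Rightarrow Z_CZ_{C\cup\{v\}}Z_\emptyset\quad\text{if $v$ is smaller than every element of $C$},\tag{3}$$
$$V_CV_C\Rightarrow V_CV_{C\cup\{v\}}V_C.\tag{4}$$

Let $C$ be a vertex cover of size exactly $k$. Starting from $S$, proceed as follows.

1. Duplicate $Z_\emptyset$, and apply (3) to the vertices of $C$ in decreasing order. This gives $k+2$ consecutive $Z$-words, ending in $Z_CZ_\emptyset$.
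2. Duplicate the suffix $Z_CZ_\emptyset\#$.
3. For $j=1,\dots,m$, duplicate the prefix $\#fV_Ce_1\cdots e_j$ of the final factor $\#Z_CZ_\emptyset\#$.
4. For each $j$, choose $v$ with $E_j\subseteq C\cup\{v\}$. In the word inserted for $j$ in step 3, duplicate $V_C$ and apply (4).
5. Apply (2) to every $V$-word to reach $T$.

### A derivation gives a vertex cover

Say that $v$ is *marked* in a word if that word has the factor $p_{v-1}\,\mathtt{abc}\,p_v$. Let $\pi$ erase the fillers.

**Lemma 6.** Let $U_0\Rightarrow\cdots\Rightarrow U_t$, where $U_t$ begins and ends with non-fillers. Suppose $\pi(U_t)=\omega^r$, where $r\ge2$ and $\omega$ has no repeated letter. Then at most $r-2$ vertices are marked in some $U_i$ but not in $U_0$.

*Proof.* By (P1) and (P2), each $\pi(U_i)$ has the same first and last letters as $\omega^r$, and all its factors of length two occur in $\omega^r$. Hence it is a positive power of $\omega$.

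A new mark must cross the seam, so each step creates at most one. If the duplicated word consists of fillers, the maximal filler factor at the seam contains a square. It is therefore not $\mathtt{abc}$, and no mark is created.

Every other step increases the exponent of $\omega$. If the exponent was $1$, the duplicated factor contains all the non-fillers, so it is the whole word. The seam then lies between two non-fillers, and no mark crosses it. Thus the steps that create marks start from distinct exponents in $\{2,\dots,r-1\}$. ∎

Fix a derivation $S\Rightarrow^*T$. By (P1), each word in it begins and ends with $\#$ and avoids $\#\#$. Call the factors between consecutive letters $\#$ *blocks*. Define
$$\Phi(U)=|U|_\#-(\text{number of distinct length-two factors of $U$ that contain }\#).$$
By (P1), $\Phi$ never decreases. We have $\Phi(S)=0$. The word $T$ has $m+3$ letters $\#$, and its relevant factors are $\#s,\#f,e_1\#,\dots,e_{m+1}\#$. So $\Phi(T)=0$, and $\Phi$ is constant along the derivation.

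Consequently, if a duplicated factor contains $\#$, then it contains exactly one, and its seam creates a new length-two factor containing $\#$. Every step is therefore of one of three kinds:

* a duplication inside a block;
* a *prefix birth* $\#B\Rightarrow\#P\#B$, where $P$ is a nonempty prefix of the block $B$;
* a *suffix birth* $B\#\Rightarrow B\#P\#$, where $P$ is a nonempty suffix of the block $B$, and no existing block starts with the first letter of $P$.

In a birth, we regard $B$ as the surviving parent and $P$ as a new block. Each block then evolves only by internal duplications, so it keeps its first and last letters.

The original block starts with $s$, so it ends as $s\widehat Z^{k+2}$. All other blocks start with $f$. The first birth is therefore a suffix birth. The block it creates ends in $e_{m+1}$, so it ends as $\widehat Z^2$. Call this block the *hub*.

No further suffix birth is possible, since both first letters $s$ and $f$ are now in use. The remaining blocks, which we call *tests*, end as $F_1,\dots,F_m$. Each is born as a prefix of the hub or of another test.

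Let $C$ be the set of vertices marked in the hub at its birth. They are marked in the original block at that moment, and none is marked in $Z_\emptyset$. Lemma 6, applied to the original block with $s$ erased and $r=k+2$, gives $|C|\le k$. Applied to the hub with $r=2$, it shows that no vertex outside $C$ is ever marked in the hub.

A test is at all times a subsequence of its final form, with the same first and last letters. So it consists of one $f$, then a *body* made of fillers and letters $p_i$, then a nonempty word in the letters $e_i$. By (P2), the body evolves by duplications. A test born from another test is a prefix ending in some $e_i$, so it inherits the entire current body of its parent.

Trace the test that ends as $F_j$ back through its parents to the hub. This gives a derivation
$$U\Rightarrow^*\widehat V_\emptyset\widehat V_{E_j}\widehat V_\emptyset,$$
where $U$ was once a factor of the hub. All vertices marked in $U$ lie in $C$, and both ends of $E_j$ are marked in the final word. Lemma 6 with $\omega=p_0\cdots p_n$ and $r=3$ shows that at least one end of $E_j$ lies in $C$.

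Thus $C$ is a vertex cover of size at most $k$. This proves Proposition 5. ∎

## 4. A fixed source and a large gap

Let
$$\Gamma=\{0,1,2,0',1',2'\},\qquad \Delta=\Gamma\cup\{\,\mathtt{[}\,,\,\mathtt{]}\,,\,\star\,,\,\#\,,\,@\,\}.$$
The two brackets are ordinary letters. Put
$$u=\star\,\mathtt{[}\,\mathtt{]}\,0\,1\,2\,0'\,1'\,2',\qquad \sigma=@\,u\,\#.$$
For a bit string $\beta$ of length $n$, let $\langle\beta\rangle\in\Gamma^n$ be the word $t_1\cdots t_n$ with a prime added wherever $\beta$ has a $1$. These words are distinct and square-free.

### Cells and locks

Let $J$ be a finite set of *labels*. Suppose each $i\in J$ comes with words $I_i,S_i,T_i\in\Gamma^*$, where the $I_i$ are distinct and all $I_i,S_i$ are square-free. Put
$$P_i=I_i\,\mathtt{[}S_i\mathtt{]}\,u.$$
This word is square-free: $\star$ occurs once, each bracket occurs once before it, and the letters after it are distinct.

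Lemma 1 gives $G_i$ with $u\Rightarrow^*G_iP_i$. Define
$$K_i=G_iP_i\ \#\ I_i\,\mathtt{[}T_i\mathtt{]}\ \#\ P_i\ \#.$$
We have
$$\sigma\Rightarrow^*@G_iP_i\#\Rightarrow @G_iP_i\#P_i\#\Rightarrow @G_iP_i\#I_i\mathtt{[}S_i\mathtt{]}\#P_i\#.$$
Therefore
$$S_i\Rightarrow^*T_i\quad\text{implies}\quad\sigma\Rightarrow^*@K_i.\tag{5}$$

For Lemmas 7 and 8, **assume that $T_i\notin D(S_i)$ for every $i\in J$.**

The letters $@$ split any word over $\Delta$ into possibly empty $@$-free factors, which we call *cells*. A cell is *locked with label $i$* if it has the form
$$H\ \#\ I_i\,\mathtt{[}T'\mathtt{]}\ \#\ P_i\ \#,$$
where $T'$ is an ancestor of $T_i$, and $H$ is $\#$-free and ends in $2'$. In particular, $K_i$ is locked.

**Lemma 7.** No square inside a locked cell contains $\#$. A contraction inside a locked cell leaves it locked with the same label.

*Proof.* Put $F=I_i\mathtt{[}T'\mathtt{]}$. The cell has three letters $\#$, so a square containing $\#$ has the form $(y\#z)^2$, with $y$ and $z$ free of $\#$.

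If it uses the first two letters $\#$, then $F=zy$, where $y$ is a suffix of $H$ and $z$ is a prefix of $P_i$. The words $H$ and $F$ end in different letters, so $y$ is empty. Hence $F$ is a prefix of $P_i$. This forces $T'=S_i$, contrary to the assumption.

If it uses the last two, then $z$ is empty and $P_i=y$ is a suffix of $F$. This is impossible because their last letters differ.

Since $P_i$ and $I_i$ are square-free, every square lies in $H$ or in $T'$. The second assertion follows. ∎

**Lemma 8.** Let $W=@C_1@C_2\cdots@C_p$, where $C_j$ is locked with label $i_j$ and consecutive labels differ. Then
$$\mu(W)\ge\tfrac1{32}\,\mu(i_1i_2\cdots i_p).$$

*Proof.* A *tag with label $i$* is an occurrence of $\#F\#$, where either $F=P_i$ or $F=I_i\mathtt{[}T'\mathtt{]}$ for an ancestor $T'$ of $T_i$. The label is determined by the part of $F$ before its first bracket. A contraction inside $F$ leaves a tag with the same label. A locked cell contains exactly two tags, and they have equal labels.

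For any word $Y$ over $\Delta$, let $\tau(Y)\in J^*$ list the labels of its tags from left to right.

Give a locked cell weight $0$, and give any other cell $C$ weight $2|C|_\#-|\tau(C)|$. The latter is at least $|C|_\#$, since distinct tags start at distinct letters $\#$. If $Y$ has $\lambda(Y)$ locked cells, its total weight is
$$\nu(Y)=2|Y|_\#-|\tau(Y)|-4\lambda(Y).\tag{6}$$
Define the potential
$$\Psi(Y)=\mu(\tau(Y))-\nu(Y).$$

**An edit changes $\Psi$ by at most 16.** By symmetry, consider a deletion. It destroys at most two tags and creates at most one, so it changes $\tau$ by at most three edits. It changes $|Y|_\#$ by at most one and $\lambda$ by at most two. By (6), the change in $\Psi$ is at most $3+(2+3+8)=16$.

**A contraction $Y=AXXB\to Y'=AXB$ does not decrease $\Psi$.** There are two cases.

*Case 1: $X$ contains neither $\#$ nor $@$.* All tags survive with their labels, and locked cells stay locked. At most one new tag appears. If none appears, then $\tau$ is unchanged and $\nu$ does not increase. If one appears, then $\mu(\tau(\cdot))$ falls by at most one, while $\nu$ falls by at least one by (6).

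*Case 2: $X$ contains $\#$ or $@$.* No tag of $Y'$ can start in $A$ and end in $B$. Thus, for some $\alpha$ and $\beta$,
$$\tau(Y')=\alpha\,\tau(X)\,\beta,\qquad \tau(Y)=\alpha\,\tau(X)\,\gamma\,\tau(X)\,\beta.$$
Here $\gamma$ is the label of the unique tag crossing the seam, or is empty if there is no such tag. Call the contraction *bad* if this tag exists and lies in an unlocked cell.

If the tag lies in a locked cell, then $\gamma$ is adjacent in $\tau(Y)$ to an equal letter, and a contraction removes it. If the contraction is bad, we remove $\gamma$ by one edit. Afterwards we can contract $\tau(X)\tau(X)$ if it is nonempty. Hence
$$\mu(\tau(Y))\le\mu(\tau(Y'))+\begin{cases}1&\text{if the contraction is bad,}\\0&\text{otherwise.}\end{cases}$$
It remains to show that $\nu$ does not increase, and that it strictly decreases in a bad contraction.

* Suppose $X$ contains $@$. Then $Y'$ arises by deleting $|X|$ letters, starting at the first $@$ of the square. This removes whole cells, including the cell of any tag that crosses the seam. Weights are nonnegative, and an unlocked cell containing a tag has positive weight.
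* Suppose $X$ contains no $@$, and let $j=|X|_\#\ge1$. By Lemma 7, the square lies in an unlocked cell, so $\lambda$ does not decrease. We lose $j$ letters $\#$ and $|\tau(X)|+|\gamma|\le j$ tags. By (6), $\nu$ falls by at least $2j-j\ge1$.

This completes Case 2.

The empty word has potential $0$, so $\Psi(W)\le16\mu(W)$. Also $\nu(W)=0$ and $\tau(W)=i_1i_1i_2i_2\cdots i_pi_p$. Lemma 2(b) now gives
$$\mu(i_1\cdots i_p)\le2\mu(\tau(W))=2\Psi(W)\le32\mu(W).\qquad∎$$

### Amplification

**Proposition 9.** Fix $\varepsilon>0$. Let $(S,T)$ be as in Proposition 5, with $n=|S|+|T|$ sufficiently large. In polynomial time one can compute a word $W\in\Delta^*$ of length $N\ge n$ such that:

* if $T\in D(S)$, then $d(\sigma,W)\le N^\varepsilon$;
* if $T\notin D(S)$, then $\mu(W)\ge N^{1-\varepsilon}$.

*Proof.* Fix an integer $q$ with $(q+2)/q^2<\varepsilon$ and $2/(q+2)<\varepsilon$. Implied constants may depend on $q$.

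Put $r=n^q$ and $J=\Delta\times\{1,\dots,r\}$. For every label, take $S_i=S$ and $T_i=T$. Let the $I_i$ be distinct words $\langle\beta\rangle$ of length $O(\log n)$. Then $|K_i|=O(n^2)$. Define a morphism $\varphi:\Delta^*\to\Delta^*$ and the word $W$ by
$$\varphi(a)=@K_{(a,1)}\,@K_{(a,2)}\cdots @K_{(a,r)},\qquad W=\varphi^q(\sigma).$$
Since $n^q\le|\varphi(a)|=O(n^{q+2})$, we have $n^{q^2}\le N=O(n^{q(q+2)})$.

Suppose $T\in D(S)$. As $|\sigma|=11$, (5) gives $\sigma\Rightarrow^*\sigma^{11r}\Rightarrow^*\varphi(\sigma)$. Hence
$$d(\sigma,\varphi(\sigma))\le|\varphi(\sigma)|=O(n^{q+2}).$$
By (P2), the same bound holds for each $d(\varphi^j(\sigma),\varphi^{j+1}(\sigma))$; compare the treatment of iterated morphisms in [1]. Summing over $j<q$ gives
$$d(\sigma,W)=O(n^{q+2})=O\big(N^{(q+2)/q^2}\big).$$

Suppose $T\notin D(S)$. For any word $x$, the label sequence of $\varphi(x)$ is obtained by replacing each letter $a$ by $(a,1)\cdots(a,r)$. Consecutive labels differ. Its projection to each fixed second coordinate is a copy of $x$. Lemmas 8 and 2(a) give $\mu(\varphi(x))\ge(r/32)\,\mu(x)$. Therefore
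$$\mu(W)\ge(r/32)^q=\Omega\big(N^{q/(q+2)}\big).$$
The choice of $q$ proves both assertions. ∎

The finitely many instances that are too small do not affect the reductions below.

## 5. Transfer to an arbitrary source

### Proof of Theorem 1

The word $w$ has two adjacent distinct letters. After renaming, $w=L\,01\,R$. Enumerate $\Delta$ as $a_1,\dots,a_{11}$ and put
$$h(a_i)=0^i1^{12-i}.$$
This is a code of length $12$: the factor $10$ occurs at every boundary between codewords and inside no codeword.

Take $W$ from Proposition 9 with parameter $\varepsilon/2$, and let $Y=L\,h(W)\,R$. Its length is $12N+O(1)$.

Every binary word that starts with $0$ and ends with $1$ lies in $D(01)$. To see this, contract it until it is square-free; the only square-free binary word with those end letters is $01$. Thus $Y\in D(w)$, as promised.

In a yes-instance, (P2) gives
$$d(w,Y)\le d(01,h(\sigma))+d(\sigma,W)\le132+N^{\varepsilon/2}.$$
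In a no-instance, (1) and Lemma 3 give
$$N^{1-\varepsilon/2}\le\mu(W)\le\mu(\delta(Y))+|w|\le24\,d(w,Y)+2|w|.$$
For large $N$, these bounds imply $d(w,Y)\le|Y|^\varepsilon$ and $d(w,Y)\ge|Y|^{1-\varepsilon}$, respectively. ∎

### Proof of Theorem 2

Rename three letters of $w$ as $0,1,2$. From now on, $h$ is the code for $\Delta$ given by Lemma 4, with length $\ell$ and decoding map $\delta$. By Lemma 1, there are fixed words $L,R$ with $w\Rightarrow^*L\,h(\sigma)\,R$. Define
$$\mathcal M=\{W\in\Delta^*: L\,h(W)\,R\in D(w)\}.$$
By (P2), $D(\sigma)\subseteq\mathcal M$.

**Lemma 10.** There is a constant $\kappa$ such that $\mu(W)\le\kappa$ for all $W\in\mathcal M$.

*Proof.* Let $c=|L|+|R|$, and follow a sequence of contractions from $L\,h(W)\,R$ to $w$. We maintain a factorization $Y=L'UR'$ of the current word, and a word $x\in\Delta^*$, such that:

* $|L'|+|R'|\le c$;
* $U$ is obtained from $h(x)$ by removing fewer than $\ell$ letters at each end.

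Initially $x=W$ and $U=h(W)$. The word $\delta(U)$ is $x$ with at most its first and last letters removed. Hence (1) gives
$$|\mu(x)-\mu(\delta(Y))|\le c+2.\tag{7}$$

If the next square lies inside $U$, perform the same contraction in $h(x)$. By Lemma 4, the result is $h(x')$ with $x\to x'$. The invariant is preserved, and $\mu(x)\le\mu(x')$.

Otherwise the square starts in $L'$ or ends in $R'$. Delete its first half if it starts in $L'$, and its second half if not. The surviving letters of $U$ form a factor $U'$ of $U$, and $|L'|+|R'|$ strictly decreases. Let $x'$ be the factor of $x$ whose codewords meet $U'$, which is empty if $U'$ is empty. The invariant is again preserved. Lemma 3 and two applications of (7) give
$$\mu(x)\le\mu(x')+2\ell+2c+4.$$

There are at most $c$ steps of the second kind. At the end, (7) gives $\mu(x)\le|w|+c+2$. So we may take
$$\kappa=c(2\ell+2c+4)+|w|+c+2.\qquad∎$$

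Take $W$ from Proposition 9 with $\varepsilon=1/2$. In a yes-instance, $W\in D(\sigma)\subseteq\mathcal M$. In a large no-instance, $\mu(W)>\kappa$, so $W\notin\mathcal M$. Thus $(S,T)\mapsto L\,h(W)\,R$ reduces the problem of Proposition 5 to $D(w)$. Membership in NP was noted in Section 1. ∎

## 6. Proof of Theorem 3

Theorem 2 already gives the result if $\mathrm P\ne\mathrm{NP}$. For an unconditional proof we use an interchange argument in the spirit of Ogden, Ross and Winklmann [9].

Suppose $D(w)$ is context-free. Then so is $\mathcal M$, by closure under quotients by fixed words and under inverse morphisms. Fix an integer $r>32\kappa$ and distinct square-free words $I_1,\dots,I_r\in\Gamma^*$.

Consider the finite-state transducer that accepts inputs of the form
$$\prod_{i=1}^r @\,H_i\ \#\ I_i\mathtt{[}T_i\mathtt{]}\ \#\ I_i\mathtt{[}S_i\mathtt{]}u\ \#,$$
where $S_i,T_i\in\Gamma^*$ and each $H_i$ avoids $\#$ and $@$ and ends in $2'$. It outputs $T_1\#S_1\#\cdots T_r\#S_r\#$. The image $\mathcal N$ of $\mathcal M$ is context-free. When all $S_i$ and $T_i$ are square-free, the following hold.

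(i) If $S_i=T_i$ for every $i$, the output word lies in $\mathcal N$. This follows from $\sigma\Rightarrow^*\sigma^r$ and (5).

(ii) If $S_i\ne T_i$ for every $i$, it does not lie in $\mathcal N$. Indeed, $T_i$ has no ancestor other than itself, so Lemmas 8 and 2(a) give $\mu\ge r/32>\kappa$ for every corresponding input.

Take a grammar for $\mathcal N$ in Chomsky normal form, and let $n$ be large. For $\beta=(\beta_1,\dots,\beta_r)\in(\{0,1\}^n)^r$, let $y(\beta)$ be the word in (i) with $S_i=T_i=\langle\beta_i\rangle$. It has length $2r(n+1)\le3rn$. Fix a parse tree for each $y(\beta)$.

**Cutting the trees.** While more than $n$ leaves remain, choose a lowest node with more than $n/2$ remaining leaves and cut off its subtree. This removes at most $n$ leaves, because the node has at most two children. The removed leaf sets and the final remainder partition the positions into at most $p=6r+1$ *parts*, each of size at most $n$.

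This partition is noncrossing: there are no positions $j_1<j_2<j_3<j_4$ with $j_1,j_3$ in one part and $j_2,j_4$ in another. Indeed, the intervals spanned by the top nodes of two parts are disjoint or nested. In the nested case, the outer part avoids the inner interval.

The *type* of $\beta$ records the nonterminal and the original interval of each cut node. There are $n^{O(1)}$ types. So some set $\mathcal B$ of at least $2^{rn}/n^{O(1)}$ vectors has a common type, and hence a common partition.

**Mixing the trees.** For each part, independently choose a uniformly random $\beta\in\mathcal B$, and fill that part with the letters of $y(\beta)$. The corresponding pieces of the parse trees fit together, because the types agree. The resulting word therefore lies in $\mathcal N$. Each of its factors $S_i,T_i$ has the form $\langle\cdot\rangle$, so it is square-free.

Fix $i$, and pair the $j$th position of $T_i$ with the $j$th position of $S_i$. These $n$ pairs cross one another. Hence all pairs contained in a single part belong to the same part, and there are at most $n/2$ of them. It follows that there are two distinct parts and at least $n/(2p^2)$ pairs with the first position in one and the second position in the other.

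For $S_i=T_i$ to hold, the two independent vectors chosen for these parts must agree in at least $n/(2p^2)$ specified coordinates. This has probability at most
$$\frac{2^{\,rn-n/(2p^2)}}{|\mathcal B|}=o(1).$$
Since $r$ is fixed, some outcome has $S_i\ne T_i$ for every $i$. This contradicts (ii). ∎
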